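# Change of base in Bailey pairs by counting zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bressoud–Ismail–Stanton theorem on change of base in Bailey pairs. The theorem says that two polynomials of degree at most $m$ are equal. We check that they share $m$ zeros and one further value. No hypergeometric transformation is used, and the only summation needed is the finite $q$-binomial theorem. The same lemma proves the four companion theorems, quadratic and cubic.

## 1. Statement and history

Write $(x;p)_n=\prod_{i=0}^{n-1}(1-xp^i)$, $(x)_n=(x;q)_n$ and $(x,y)_n=(x)_n(y)_n$. Sequences $(\alpha,\beta)$ form a *Bailey pair relative to* $(a,q)$ if
$$
\beta_n=\sum_{r=0}^n M_{n,r}(a,q)\,\alpha_r\quad(n\ge0),
\qquad M_{n,r}(a,q)=\frac1{(q;q)_{n-r}(aq;q)_{n+r}} .
$$
A *rule* $(\lambda,K)$ sends $(\alpha,\beta)$ to the sequences
$$
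\alpha'_r=\lambda_r\alpha_r,\qquad \beta'_n=\sum_{k=0}^nK_{n,k}\beta_k .
$$
The parameters below are arbitrary, provided no denominator vanishes.

**Theorem 1** (Bressoud, Ismail and Stanton [3, Theorem 2.1]). *The rule*
$$
\lambda_r=\frac{(-B)_r}{(-aq/B)_r}B^{-r}q^{-\binom r2},\qquad
K_{n,k}=\frac{(-aq)_{2k}(B^2;q^2)_k(q^{-k}/B,Bq^{k+1})_{n-k}}{(-aq/B,B)_n(q^2;q^2)_{n-k}}B^{-k}q^{-\binom k2}
$$
*takes Bailey pairs relative to $(a^2,q^2)$ to Bailey pairs relative to $(a,q)$.*

The other four change of base theorems of [3] are as follows.

**Theorem 2** ([3, Theorems 2.5, 2.2, 2.3 and 2.4, respectively]). *Each of the following rules takes Bailey pairs to Bailey pairs.*

*(i) From $(a^2,q^2)$ to $(a,q)$:*
$$
\lambda_r=\frac{(-B)_r}{(-aq/B)_r}\frac{1+a}{1+aq^{2r}}B^{-r}q^{r-\binom r2},\qquad
K_{n,k}=\frac{(-a)_{2k}(B^2;q^2)_k(q^{1-k}/B,Bq^{k})_{n-k}}{(-aq/B,B)_n(q^2;q^2)_{n-k}}B^{-k}q^{k-\binom k2}.
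$$

*(ii) From $(a,q)$ to $(a^2,q^2)$:*
$$
\lambda_r=\frac{(-aq/B)_r}{(-B)_r}B^rq^{\binom r2},\qquad
K_{n,k}=\frac{(B)_{2n-k}(-aq/B)_k\,B^kq^{\binom k2}}{(-aq)_{2n}(B^2;q^2)_n(q^2;q^2)_{n-k}} .
$$

*(iii) From $(a,q)$ to $(a^3,q^3)$:*
$$
\lambda_r=a^rq^{r^2},\qquad
K_{n,k}=\frac{(aq)_{3n-k}\,a^kq^{k^2}}{(a^3q^3;q^3)_{2n}(q^3;q^3)_{n-k}} .
$$

*(iv) From $(a^3,q^3)$ to $(a,q)$:*
$$
\lambda_r=a^{-r}q^{-r^2},\qquad
K_{n,k}=\frac{(aq^{3k-n+2})_{3n-3k}(a^3q^3;q^3)_{2k}}{(aq)_{2n}(q^3;q^3)_{n-k}}(-1)^{n-k}q^{3\binom{n-k}2-n^2}a^{-n}.
$$

To recover the forms printed in [3], substitute $(a,q,B)\mapsto(a^2,q^2,a^2q/B)$ in (ii), and reverse the order of summation in (iv).

### Known proofs

In [3], Theorem 1 is reduced to a balanced ${}_4\phi_3$ evaluation, which is attributed to Singh's quadratic transformation and the $q$-Pfaff–Saalschütz sum. Jouhet [10] follows the same route for bilateral pairs. Berkovich and Warnaar [2, proof of Lemma 2.4] remark that the derivation in [3] appears to be incomplete. Their full derivation of the form they need uses three results: Sears' transformation, Singh's transformation and the $q$-Pfaff–Saalschütz sum. Singh's transformation has an inductive proof due to Guo and Zeng [9].

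The ${}_4\phi_3$ evaluation is older than [3]. It occurs in work of Andrews on connection coefficients [1], of Verma and Jain on transformations between different bases [11], and of Gessel and Stanton on $q$-Lagrange inversion [8]. See [6, §3] and [13, §2] for these attributions.

For Theorem 2, the proofs in [3] quote a second ${}_4\phi_3$ evaluation for (i), the $q$-Pfaff–Saalschütz sum for (ii) and (iii), and a "strange" ${}_5\phi_4$ evaluation of Gessel and Stanton for (iv).

### What is new

We prove Theorems 1 and 2 in full generality without quoting any of these results. The key observation is that the sum behind Theorem 1 is an $m$-th $q^2$-difference. At each of the $m$ values of $a$ where it ought to vanish, it is the difference of a polynomial of degree $m-1$. The whole proof is therefore about as long as a proof of the $q$-Pfaff–Saalschütz sum, which is only one of the three ingredients of the earlier argument.

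Combining finite differences with a count of zeros is a classical technique. See Gessel [7] and Chu [5] for ordinary hypergeometric sums, and Wang–Chu [12] and Chen–Chu [4] for related arguments with $q$-series. The contribution here is the direct proof of Theorem 1 and of Theorem 2(i) and (iv). Parts (ii) and (iii) are cases of the $q$-Pfaff–Saalschütz sum, as in [3]. For completeness we prove that sum too, by a $q$-version of the argument in [5, 7].

## 2. One lemma

Substitute the definition of $\beta_k$ into $\beta'_n$ and interchange the two finite sums. This shows that a rule takes pairs relative to $(a_1,q_1)$ to pairs relative to $(a_2,q_2)$ as soon as
$$
\sum_{k=r}^nK_{n,k}\,M_{k,r}(a_1,q_1)=\lambda_r\,M_{n,r}(a_2,q_2)\qquad(0\le r\le n).\tag{1}
$$
In every case (1) is an identity of rational functions, so we may treat the parameters as indeterminates.

From now on fix $0\le r\le n$ and put $m=n-r$. For a sequence $f_r,\dots,f_n$ define
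$$
\Delta_pf=\sum_{k=r}^n\frac{(-1)^{n-k}p^{\binom{n-k}2}}{(p;p)_{n-k}(p;p)_{k-r}}\,f_k .
$$

**Lemma.** *If $f_k$ is a polynomial in $p^k$ of degree less than $m$, then $\Delta_pf=0$. If $f_k=p^{mk}$, then $\Delta_pf=(-1)^mp^{mn-\binom{m+1}2}$.*

*Proof.* Comparing coefficients in $(1-x)(px;p)_N=(1-xp^N)(x;p)_N$ gives the finite $q$-binomial theorem
$$
(x;p)_N=\sum_{i\ge0}\frac{x^i}{(p;p)_i}\prod_{l=0}^{i-1}(p^N-p^l)
=\sum_{i=0}^N\frac{(p;p)_N\,(-x)^ip^{\binom i2}}{(p;p)_i(p;p)_{N-i}} .\tag{2}
$$
For $f_k=p^{jk}$ it yields $\Delta_pf=p^{jn}(p^{-j};p)_m/(p;p)_m$. This is zero for $0\le j<m$ and has the stated value for $j=m$. ∎

## 3. Proof of Theorem 1

Applying $1-x=-x(1-1/x)$ to each factor of $(q^{-k}/B)_{n-k}$ gives
$$
(q^{-k}/B,Bq^{k+1})_{n-k}\,B^{-k}q^{-\binom k2}
=B^{-n}q^{-\binom n2}\,(-1)^{n-k}q^{2\binom{n-k}2}(Bq^{2k-n+1})_{2n-2k}.\tag{3}
$$
Put
$$
f_k=(-aq)_{2k}\,(Bq^{2k-n+1})_{2n-2k}\,\frac{(B^2;q^2)_k}{(a^2q^2;q^2)_{k+r}} .
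$$
By (3), the left side of (1) is $B^{-n}q^{-\binom n2}\Delta_{q^2}f/(-aq/B,B)_n$. So we must prove
$$
(aq)_{n+r}\,\Delta_{q^2}f=\frac{(B)_n(-B)_r}{(q)_m}\,q^{\binom n2-\binom r2}\prod_{j=r+1}^n(B+aq^j).\tag{4}
$$

**Degree.** Both sides of (4) are polynomials in $a$ of degree at most $m$, because
$$
\frac{(aq)_{n+r}(-aq)_{2k}}{(a^2q^2;q^2)_{k+r}}=(-aq^{k+r+1})_{k-r}\,(aq^{k+r+1})_{n-k}.\tag{5}
$$

**The $m$ zeros.** Let $a=-Bq^{-j}$ with $r<j\le n$, so that the right side of (4) vanishes. Put $x=Bq^{1-n}$. Then $-aq=xq^{n-j}$ and $B^2=a^2q^{2j}$, so
$$
f_k=\frac{(x)_{2k+n-j}}{(x)_{n-j}}\cdot\frac{(x)_{2n}}{(x)_{2k}}\cdot
\frac{(a^2q^2;q^2)_{k+j-1}}{(a^2q^2;q^2)_{j-1}(a^2q^2;q^2)_{k+r}} .
$$
Up to a factor independent of $k$, this is
$$
(xq^{2k})_{n-j}\,(a^2q^{2r+2}q^{2k};q^2)_{j-r-1},
$$
a polynomial in $q^{2k}$ of degree $(n-j)+(j-r-1)=m-1$. By the Lemma, the left side of (4) vanishes too.

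**One more value.** Let $a=q^{-n-r}$. Then (5) vanishes unless $k=n$, so the left side of (4) is
$$
\frac{(B^2;q^2)_n(-q)_m}{(q^2;q^2)_m}=\frac{(B,-B)_n}{(q)_m}.
$$
The right side has the same value, since
$$
q^{\binom n2-\binom r2}\prod_{j=r+1}^n(B+q^{j-n-r})=\prod_{i=r}^{n-1}(1+Bq^i).
$$

The two polynomials agree at $m+1$ distinct points, so they are equal. ∎

## 4. Proof of Theorem 2

### Part (i)

Put
$$
\tilde f_k=(-a)_{2k}(Bq^{2k-n})_{2n-2k}\frac{(B^2;q^2)_k}{(a^2q^2;q^2)_{k+r}} .
$$
By (3) with $B/q$ in place of $B$, identity (1) says that
$$
q^m\,\frac{1+aq^{2r}}{1+a}\,(aq)_{n+r}\,\Delta_{q^2}\tilde f
$$
equals the right side of (4). We repeat the three steps of Section 3.

The part of the $k$-th term that depends on $a$ is now (5) multiplied by
$$
q^m\,\frac{1+aq^{2r}}{1+aq^{2k}} .\tag{6}
$$
The product is still a polynomial of degree $m$: the fraction in (6) is $1$ if $k=r$, and its denominator divides (5) if $k>r$. The computation at $a=-Bq^{-j}$ is unchanged, except that now $x=Bq^{-n}$ and $-a=xq^{n-j}$. At $a=q^{-n-r}$ only the term $k=n$ survives, and for it (6) equals $1$. ∎

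### Parts (ii) and (iii)

Let $c,u$ be indeterminates, and put
$$
\pi_k=q^{\binom k2}\prod_{i=1}^k(aq^i-c)=(-c)^kq^{\binom k2}(aq/c)_k .
$$
We first prove the $q$-Pfaff–Saalschütz sum in the form
$$
\sum_{k=r}^n\frac{\pi_k\,(ucq^n)_{n-k}}{(c)_n(auq)_{2n}(q,uq)_{n-k}}\,M_{k,r}(a,q)
=\frac{\pi_r}{(c)_r\,(q,uq)_{n-r}(aq,auq)_{n+r}} .\tag{7}
$$
Multiply both sides by $(c)_n/\pi_r$. They become polynomials in $c$ of degree at most $m$.

At $c=q^{-j}$ with $r\le j<n$, the right side vanishes. Since $\binom k2=\binom{n-k}2-\binom n2+(n-1)k$, the left side is a multiple of $\Delta_qg$, where
$$
g_k=q^{(n-j-1)k}\,\frac{(aq^{j+1})_k}{(aq)_{k+r}}\,\frac{(uq^{n-j})_{n-k}}{(uq)_{n-k}}
=\frac{(aq^{k+r+1})_{j-r}}{(aq)_j(uq)_{n-j-1}}\prod_{i=1}^{n-j-1}(q^k-uq^{n+i}).
$$
This is a polynomial in $q^k$ of degree $m-1$, so the left side vanishes too.

At $c=aq^{r+1}$ only the term $k=r$ survives, and both sides equal
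$$
\frac1{(q,uq)_m(aq)_{2r}(auq)_{n+r}} .
$$
This proves (7).

For (ii), take $u=-1$ and $c=-B$. Then (7) is (1).

For (iii), let $\omega$ be a primitive cube root of unity, and take $u=\omega$ and $c=a\omega^2q^{n+1}$. Then
$$
\pi_k=\frac{a^kq^{k^2}(\omega^2q)_n}{(\omega^2q)_{n-k}},\qquad
(c)_k=\frac{(a\omega^2q)_{n+k}}{(a\omega^2q)_n},\qquad
(ucq^n)_{n-k}=\frac{(aq)_{3n-k}}{(aq)_{2n}} .
$$
Since $(x)_k(\omega x)_k(\omega^2x)_k=(x^3;q^3)_k$, dividing (7) by $(\omega^2q,a\omega^2q)_n$ gives (1). ∎

### Part (iv)

Here (1) reads
$$
\Delta_{q^3}h=\frac{q^{n^2-r^2}}{(q)_m}\,a^m\prod_{j=n+r+1}^{2n}(1-aq^j),\tag{8}
$$
where
$$
h_k=h_k(a,q)=\prod_{i=3k-n+2}^{2n+1}(1-aq^i)\prod_{i=k+r+1}^{2k}(1-a^3q^{3i}).
$$
Each $h_k$ is a polynomial in $a$ of degree $3m$. Put $y=q^{3k}$.

**Low powers of $a$.** By (2), the coefficient of $a^i$ in the first product and the coefficient of $a^{3i}$ in the second are, respectively,
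$$
\frac1{(q)_i}\prod_{l=0}^{i-1}\bigl(q^{2n+2}-q^{2-n+l}y\bigr),\qquad
\frac1{(q^3;q^3)_i}\prod_{l=0}^{i-1}\bigl(q^3y^2-q^{3(r+1+l)}y\bigr).
$$
These have degrees $i$ and $2i$ in $y$. Hence the coefficient of $a^i$ in $h_k$ is a polynomial $c_i(y;q)$ of degree $i$ in $y$, with leading coefficient $(-1)^iq^{\binom i2+(2-n)i}/(q)_i$.

By the Lemma, $\Delta_{q^3}h$ is divisible by $a^m$, and its coefficient of $a^m$ is
$$
\frac{q^{\binom m2+(2-n)m+3mn-3\binom{m+1}2}}{(q)_m}=\frac{q^{n^2-r^2}}{(q)_m}.
$$

**High powers of $a$.** Applying $1-x=-x(1-1/x)$ to every factor gives
$$
h_k(a,q)=(-1)^mq^{3(n^2+3n-r^2-r)/2}\,a^{3m}\,y^{m-1}\,h_k(1/a,1/q).
$$
So the coefficient of $a^{3m-i}$ in $h_k$ is $y^{m-1}c_i(1/y;1/q)$, up to a factor independent of $k$. For $i<m$ this is a polynomial in $y$ of degree less than $m$. By the Lemma, $\Delta_{q^3}h$ has degree at most $2m$ in $a$.

**The $m$ zeros.** Let $n+r<j\le2n$. If $j\le2k$, then $1-aq^j$ divides the second product in $h_k$. If $j>2k$, then $k<n$ and $j\ge2k+1\ge3k-n+2$, so $1-aq^j$ divides the first product. Thus every $h_k$ vanishes at $a=q^{-j}$.

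After division by $a^m$, the two sides of (8) are therefore polynomials of degree at most $m$ that agree at $a=0$ and at these $m$ points. So they are equal. ∎

## References

1. G. E. Andrews, *Connection coefficient problems and partitions*, Proc. Sympos. Pure Math. 34 (1979), 1–24.
2. A. Berkovich and S. O. Warnaar, *Positivity preserving transformations for $q$-binomial coefficients*, Trans. Amer. Math. Soc. 357 (2005), 2291–2351; arXiv:math/0302320.
3. D. Bressoud, M. E. H. Ismail and D. Stanton, *Change of base in Bailey pairs*, Ramanujan J. 4 (2000), 435–453; arXiv:math/9909053.
4. X. Chen and W. Chu, *Summation formulae for a class of terminating balanced $q$-series*, J. Math. Anal. Appl. 451 (2017).
5. W. Chu, *Finite differences and terminating hypergeometric series*, Irish Math. Soc. Bull. 78 (2016), 31–45.
6. H. S. Cohl and M. J. Schlosser, *Product formulas for basic hypergeometric series by evaluations of Askey–Wilson polynomials*, arXiv:2411.03571.
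7. I. M. Gessel, *A simple proof of Andrews's ${}_5F_4$ evaluation*, Ramanujan J. 36 (2015), 165–170; arXiv:1303.1757.
8. I. Gessel and D. Stanton, *Applications of $q$-Lagrange inversion to basic hypergeometric series*, Trans. Amer. Math. Soc. 277 (1983), 173–201.
9. V. J. W. Guo and J. Zeng, *Short proofs of summation and transformation formulas for basic hypergeometric series*, arXiv:math/0512571.
10. F. Jouhet, *Shifted versions of the Bailey and well-poised Bailey lemmas*, arXiv:0906.1870.
11. A. Verma and V. K. Jain, *Transformations between basic hypergeometric series on different bases and identities of Rogers–Ramanujan type*, J. Math. Anal. Appl. 76 (1980), 230–269.
12. X. Wang and W. Chu, *Approach of $q$-derivative operators to terminating $q$-series formulae*, Commun. Math. 26 (2018), 99–111.
13. C. Wei and X. Wang, *A new proof of Andrews' conjecture for ${}_4\phi_3$-series*, arXiv:1309.3936.
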